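# The Ravine and Nesterov methods up to the step size 4/(3L)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence theory of the Nesterov method, the Ravine method and their proximal versions (FISTA) assumes $sL\le 1$, where $s$ is the step size and $L$ is the Lipschitz constant of the gradient. We show that the true threshold is $4/3$, with or without a non-smooth term. For a damping parameter $\alpha\ge3$, the rate $\mathcal O(1/k^2)$ of the values and the weak convergence of the iterates hold for $sL\le 4/3$. The fast convergence of the gradients, $\sum_k k^2\|\nabla f(y_k)\|^2<+\infty$, and its proximal analogue hold for $sL<4/3$. Counterexamples show that, for the values and for the gradients, these conditions on $\alpha$ and $s$ are also necessary. The proof uses an energy which keeps a geometrically fading memory of all past iterates.

## 1. Introduction

Given a real Hilbert space $\mathcal H$, we consider the problem
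$$\min\{\theta(x):=f(x)+g(x):\ x\in\mathcal H\}$$
under the following assumption.

**(H)** The function $f:\mathcal H\to\mathbb R$ is convex and $\mathcal C^1$, and $\nabla f$ is $L$-Lipschitz continuous. The function $g:\mathcal H\to\mathbb R\cup\{+\infty\}$ is proper, convex and lower semicontinuous. The set $S=\operatorname{argmin}\theta$ is nonempty.

For $g=0$, Attouch and Fadili [AF, Theorems 5.1 and 5.2] studied the Nesterov iterates $x_k$ and the Ravine iterates $y_k$, with extrapolation coefficient $1-\alpha/k$. They proved that
$$\sum_k k^2\|\nabla f(y_k)\|^2<+\infty\quad\text{and}\quad \sum_k k^2\|\nabla f(x_k)\|^2<+\infty\tag{1.1}$$
when $\alpha\geq3$ and $sL<1$.

We determine the exact range of validity of this result: (1.1) holds for every problem if and only if $\alpha\ge3$ and $sL<4/3$. The rate $\mathcal O(1/k^2)$ of the values holds for every problem if and only if $\alpha\ge 3$ and $sL\le4/3$. Both characterizations remain true with a non-smooth term $g$. Section 3 contains the convergence results and Section 4 the counterexamples.

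## 2. Inertial algorithms and their step size

### 2.1 The Nesterov and Ravine methods

For $s>0$, set $T_s(y)=\frac1s\big(y-\operatorname{prox}_{sg}(y-s\nabla f(y))\big)$, so that $T_s=\nabla f$ when $g=0$. Given $x_0,x_1\in\mathcal H$, the Nesterov method [N], called FISTA [BT] in the composite case, reads for $k\ge1$
$$y_k=x_k+\alpha_k(x_k-x_{k-1}),\qquad x_{k+1}=y_k-sT_s(y_k).\tag{NAG}$$
As shown in [AF], setting $w_k=x_{k+1}$ turns it into the Ravine method of Gelfand and Tsetlin [GT]:
$$w_k=y_k-sT_s(y_k),\qquad y_{k+1}=w_k+\alpha_{k+1}(w_k-w_{k-1}).\tag{RAG}$$
One analysis therefore covers both. We assume that, for some $\alpha>0$,
$$\alpha_k=1-\frac\alpha k+\mathcal O(k^{-3/2}).\tag{A}$$
This includes $1-\frac\alpha k$ and $\frac{k}{k+\alpha}$. With $\alpha=3$, it includes Nesterov's choice $\alpha_k=(t_k-1)/t_{k+1}$, where $t_1=1$ and $t_{k+1}=\frac12\big(1+\sqrt{1+4t_k^2}\big)$. Indeed, $t_{k+1}-t_k=\frac12+\mathcal O(\frac1k)$ and $t_k=\frac k2+\mathcal O(\log k)$.

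### 2.2 Known convergence properties

All the results of this subsection require $sL\le1$.

The values converge at the rate $\mathcal O(1/k^2)$ for $\alpha\ge3$ [N, BT, SBC], $o(1/k^2)$ for $\alpha>3$ [AP], and $\mathcal O(k^{-2\alpha/3})$ for $\alpha<3$ [AAD, ACR]. Convergence of the iterates was proved in [CD] for $\alpha>3$. The case $\alpha=3$ was settled by Jang and Ryu [JR] and by Boţ, Fadili and Nguyen [BFN].

For the gradients, the bound $\min_{i\le k}\|\nabla f(y_i)\|^2=\mathcal O(1/k^3)$ appears in [KF, SDJS], and Du [D] showed that the constant of [KF] is exact. Estimates of the type (1.1) were extended to $sL=1$ in [CSY1], to the proximal case in [LSY], to $\alpha<3$ in [CSY2], and to general coefficients and stochastic errors in [AFK].

### 2.3 Beyond $sL=1$

The continuous model $\ddot x+\frac\alpha t\dot x+\nabla f(x)=0$ of [SBC] imposes no condition on $s$. The restriction comes from motions that change sign at every step. For $f(x)=\frac L2x^2$, $g=0$ and $\alpha_k\equiv1$, the sequence $(-1)^k$ solves (NAG) exactly when $sL=4/3$. This is the familiar stability limit on quadratics.

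There was numerical evidence in favour of larger steps. Steps above $1/L$ are used, with restarts and a safeguard, in the greedy FISTA of [LLS]. For constant momentum and $g=0$, the search in [GDT] found no cycle below the quadratic stability limit. To our knowledge, no convergence proof for (NAG) on general convex functions was available for any $sL>1$, even with $g=0$.

The usual energies compare each iterate with its predecessor and with a minimizer. Ours compares it with a geometric average of all its predecessors, and also uses the monotonicity of $\partial g$. Such weighted sums of convexity inequalities are the Zames–Falb multipliers of control theory [ZF], brought to optimization in [LRP]. What is new here is a choice of weights which reaches $4/3$, and its combination with vanishing damping.

## 3. Fast convergence of the values and of the gradients

**Theorem 3.1.** *Assume (H), (A) and $0<sL\le4/3$. Let $(x_k),(y_k)$ be generated by (NAG). Take $x^\star\in S$, and set*
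$$\rho=\min\{2,\,2\alpha/3\},\qquad R^2=\|x_0-x^\star\|^2+\|x_1-x^\star\|^2 .$$
*There is a constant $C$, depending only on the sequence $(\alpha_k)$, such that the following hold.*

*(i) For all $k\ge1$,*
$$\theta(x_{k+1})-\min\theta\le \frac{CR^2}{s\,k^{\rho}},\qquad \|x_{k+1}-x_k\|^2\le \frac{CR^2}{k^{\rho}}.$$

*(ii) If $sL<4/3$, then*
$$\sum_{k\ge1}k^\rho\Big(\|T_s(y_k)\|^2+\operatorname{dist}\big(0,\partial\theta(x_{k+1})\big)^2\Big)\le\frac{CR^2}{s^2(4-3sL)}.$$

*(iii) If $\alpha\ge3$, then $(x_k)$ and $(y_k)$ converge weakly to the same point of $S$.*

*(iv) If $\alpha>3$, then $\sum_{k\ge2} k(\theta(x_k)-\min\theta)<+\infty$. Moreover, $\theta(x_k)-\min\theta=o(1/k^2)$ and $\|x_{k+1}-x_k\|=o(1/k)$.*

*When $g=0$, the estimates on the values also hold for $f(y_k)$.*

In this section, $C$ denotes constants which depend only on $(\alpha_k)$. We write $\Delta X_k=X_k-X_{k-1}$.

### 3.1 An equivalent formulation

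Replacing $(f,g,L)$ by $(sf,sg,sL)$, we may assume $s=1$ and $L\le4/3$. Fix $\bar x\in S$. Subtract $\langle\nabla f(\bar x),\cdot\rangle$ from $f$ and add it to $g$. This changes neither $\theta$ nor the iterates, and $\bar x$ now minimizes both functions. After adding constants, we have
$$f\ge0,\qquad g\ge0,\qquad f=g=0\ \text{ on }S,\qquad \nabla f=0\ \text{ on } S.$$

Set $\varepsilon_k=1-\alpha_k$ and
$$w_k=x_{k+1},\quad v_k=w_k-w_{k-1},\quad q_k=\nabla f(y_k),\quad G_k=y_k-w_k,\quad p_k=G_k-q_k .$$
Then $G_k=T_s(y_k)$ and $p_k\in\partial g(w_k)$. The algorithm becomes
$$a_k:=v_{k-1}-v_k=G_k+\varepsilon_kv_{k-1}.\tag{3.1}$$

We use the standard inequality [BC, Theorem 18.15]
$$f(x)\ge f(y)+\langle\nabla f(y),x-y\rangle+\tfrac1{2L}\|\nabla f(x)-\nabla f(y)\|^2 .$$
As in smooth convex interpolation [THG], put
$$u_k=y_k-\tfrac34q_k,\qquad \phi_k=f(y_k)-\tfrac38\|q_k\|^2,\qquad \tau=\tfrac1{2L}-\tfrac38\ge0 .$$
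Applying the inequality to the pairs $(y_j,y_k)$, $(y_k,x^\star)$ and $(x^\star,y_k)$ gives
$$\phi_j-\phi_k-\langle q_k,u_j-u_k\rangle\ge\tau\|q_j-q_k\|^2,\qquad 0\le\phi_k\le\langle q_k,u_k-x^\star\rangle.\tag{3.2}$$

We need the constants
$$c=\frac{\sqrt3-1}2,\qquad r=2-\sqrt3,\qquad \gamma=\frac{3+\sqrt3}{12}=\frac{2+c}{6}.$$
They satisfy $r=\frac c{1+c}=1-2c=2c^2$, $\ 1-c=\sqrt3\,c$ and $1-r^2=2\sqrt3\,r$.

Starting from $\bar u_1=u_1$ and $\bar\phi_1=\phi_1$, define the averages
$$\bar u_k=r\bar u_{k-1}+(1-r)u_k,\qquad \bar\phi_k=r\bar\phi_{k-1}+(1-r)\phi_k ,$$
and set
$$e_k=(u_k-\bar u_k)/c,\qquad \sigma_k=\bar\phi_k-\phi_k+c\langle q_k,e_k\rangle .$$
The number $\sigma_k$ is a convex combination, over $j\le k$, of the left-hand sides of the first inequality in (3.2). For $k\ge2$, the index $j=k-1$ has weight at least $r(1-r)$. Also, $e_k=\Delta\bar u_k$ and $\phi_k-\bar\phi_k=c\,\Delta\bar\phi_k$. Hence, for $k\ge2$,
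$$\sigma_k\ge r(1-r)\tau\|\Delta q_k\|^2\ge0,\qquad \Delta\bar\phi_k+\sigma_k/c=\langle q_k,e_k\rangle.\tag{3.3}$$

Finally, introduce
$$m_k=e_k-v_k,\qquad b_k=G_k-cm_k,\qquad n_k=m_k-b_k,\qquad h_k=m_k-\tfrac12G_k .$$
Direct substitution gives
$$b_k=2cG_k-rn_k=(1-\tfrac c2)G_k-ch_k,\qquad n_k=(1+c)h_k-\tfrac{1-c}2G_k.\tag{3.4}$$
We have both $u_k=w_k+G_k-\frac34q_k$ and $u_k=\bar u_k+ce_k$. Therefore
$$v_k+\Delta G_k-\tfrac34\Delta q_k=(1+c)e_k-ce_{k-1}.$$
Inserting $e_k=m_k+v_k$, we obtain for $k\geq2$
$$\tfrac34q_k+n_k=\tfrac34q_{k-1}-(b_{k-1}-ca_k).\tag{3.5}$$

### 3.2 The mechanical energy

For $a\in\mathcal H$, set
$$Q_k(a)=\tfrac12\|a\|^2-c\langle G_k,a\rangle+\gamma\|G_k\|^2+\tfrac23\|n_k\|^2-\tfrac23\|b_k-ca\|^2 .$$

**Lemma 3.2.** *There is an absolute constant $\delta\in\,]0,1]$ such that, for all $k\geq 1$ and $a\in\mathcal H$,*
$$Q_k(a)\ge\gamma\|a\|^2+2\delta\big(\|a+G_k\|^2+\|h_k\|^2\big).$$

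*Proof.* We omit the index $k$. By (3.4), $b-ca=-(rn+c(a-2G))$. Completing the square in $n$ gives
$$\tfrac23\|n\|^2-\tfrac23\|b-ca\|^2=\tfrac{4r}{\sqrt3}\Big\|n-\tfrac{c}{2\sqrt3}(a-2G)\Big\|^2-\tfrac1{6\sqrt3}\|a-2G\|^2 .$$
By (3.4) and $1-c=\sqrt3c$, the vector in the first square equals $(1+c)h-\frac c{2\sqrt3}(a+G)$. Comparing coefficients, we also have
$$\tfrac12\|a\|^2-c\langle G,a\rangle+\gamma\|G\|^2-\tfrac1{6\sqrt3}\|a-2G\|^2=\gamma\|a\|^2+\tfrac{9-5\sqrt3}{36}\|a+G\|^2 .$$
Thus
$$Q(a)=\gamma\|a\|^2+\tfrac{9-5\sqrt3}{36}\|a+G\|^2+\tfrac{4r}{\sqrt3}\Big\|(1+c)h-\tfrac c{2\sqrt3}(a+G)\Big\|^2 .$$
Since $9>5\sqrt3$, the last two terms are positive definite in $(a+G,h)$. ∎

Our energy is $H_k=\bar\phi_k+g(w_k)+F_k(v_k)$, where
$$\begin{aligned}F_k(v)&=\tfrac38\big\|q_k-\tfrac43(b_k-cv)\big\|^2+Q_k(v)-\delta\|h_k\|^2\\&=\tfrac12\|v\|^2-c\langle p_k,v\rangle+\Big(\tfrac38\|q_k\|^2-\langle q_k,b_k\rangle+\tfrac23\|n_k\|^2\Big)+\gamma\|G_k\|^2-\delta\|h_k\|^2 .\end{aligned}\tag{3.6}$$
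It does not depend on $x^\star$. By Lemma 3.2, $F_k(v)\ge\gamma\|v\|^2$ for every $v$.

The same lemma, the first line of (3.6) and (3.4) show that $H_k$ controls $\|v_k\|^2$, $\|G_k\|^2$, $\|h_k\|^2$ and $\|q_k\|^2$. Moreover, $\phi_k\le\bar\phi_k/(1-r)$ and $f(w_k)\le f(y_k)-\langle q_k,G_k\rangle+\frac23\|G_k\|^2$. Therefore
$$\theta(w_k)+f(y_k)+\|v_k\|^2+\|G_k\|^2+\|h_k\|^2+\|q_k\|^2\le CH_k.\tag{3.7}$$

For $k\ge2$, set
$$D_k=\sigma_k+\|h_k\|^2+\|h_{k-1}\|^2+\|a_k+G_{k-1}\|^2,\qquad \Lambda_k=\|v_{k-1}\|^2-(1-2\gamma)\langle a_k,v_{k-1}\rangle .$$

**Lemma 3.3.** *For $k\ge2$,*
$$\Delta H_k+\delta D_k\le-\varepsilon_k\Lambda_k+\gamma\varepsilon_k^2\|v_{k-1}\|^2 .$$

*Proof.* We add four relations. By (3.3),
$$\Delta\bar\phi_k+\sigma_k/c=\langle q_k,m_k\rangle+\langle q_k,v_k\rangle .$$
Convexity of $g$ gives $\Delta g(w_k)\le\langle p_k,v_k\rangle$ and $\langle p_k-p_{k-1},v_k\rangle\ge0$. Hence
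$$\Delta\big(g(w_k)-c\langle p_k,v_k\rangle\big)\le\langle p_k,v_k\rangle+c\langle G_{k-1}-q_{k-1},a_k\rangle .$$
The kinetic term satisfies
$$\tfrac12\Delta\|v_k\|^2=-\langle a_k,v_k\rangle-\tfrac12\|a_k\|^2 .$$
Take squared norms in (3.5), multiply by $\frac23$, and use $n_k+b_k=m_k$. This yields
$$\Delta\Big(\tfrac38\|q_k\|^2-\langle q_k,b_k\rangle+\tfrac23\|n_k\|^2\Big)=-\langle q_k,m_k\rangle+c\langle q_{k-1},a_k\rangle+\tfrac23\|b_{k-1}-ca_k\|^2-\tfrac23\|n_{k-1}\|^2 .$$
In the sum, the terms $\langle q_k,m_k\rangle$ and $\langle q_{k-1},a_k\rangle$ cancel, and $q_k+p_k=G_k$. By the second line of (3.6),
$$\Delta H_k+\sigma_k/c\le\langle G_k-a_k,v_k\rangle-Q_{k-1}(a_k)+\gamma\|G_k\|^2-\delta\Delta\|h_k\|^2 .$$
Lemma 3.2 and $\delta\le1/c$ then give
$$\Delta H_k+\delta D_k\le\langle G_k-a_k,v_k\rangle+\gamma\big(\|G_k\|^2-\|a_k\|^2\big).$$
Insert $G_k=a_k-\varepsilon_kv_{k-1}$ and $v_k=v_{k-1}-a_k$ to conclude. ∎

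By (3.7), $|\Lambda_k|\le C(H_{k-1}+\sqrt{H_kH_{k-1}})$. Since $|\varepsilon_k|\le C/k$, Lemma 3.3 and Young's inequality give
$$H_k+D_k+|\Lambda_k|\le CH_{k-1},\qquad \Delta H_k\le CH_{k-1}/k.\tag{3.8}$$

We now compare with a minimizer. Set
$$z_k=w_k-x^\star,\qquad \eta_k=\sqrt{D_k}+\tfrac1k\sqrt{H_{k-1}},\qquad Z_k=\tfrac3{16}\|q_k\|^2-\tfrac34(1+c)\|v_k\|^2 .$$
Note that $|Z_k|\le CH_k$.

**Lemma 3.4.** *For $k\ge2$,*
$$\|G_k-a_k\|+\big\|n_k+\tfrac{1-c}2a_k\big\|+\|\Delta q_k-2a_k\|\le C\eta_k,\tag{3.9}$$
$$H_k-\langle G_k,z_k\rangle+\langle v_k,v_{k-1}\rangle+\Delta Z_k-\tfrac32\Lambda_k\le C\eta_k\sqrt{H_{k-1}}.\tag{3.10}$$

*Proof.* Up to errors of norm at most $C\eta_k$, (3.1) gives $G_k=a_k$. To the same accuracy, the definition of $D_k$ gives $G_{k-1}=-a_k$ and $h_k=h_{k-1}=0$. Then (3.4) gives $n_k=-\frac{1-c}2a_k$ and $b_{k-1}=-(1-\frac c2)a_k$, and (3.5) gives $\frac34\Delta q_k=\frac32a_k$. This proves (3.9).

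Next, $\bar\phi_k=\phi_k+\sigma_k-c\langle q_k,m_k+v_k\rangle$. From (3.2) and $g(w_k)\le\langle p_k,z_k\rangle$ we get
$$\phi_k+g(w_k)\le\langle G_k,z_k\rangle+\langle q_k,G_k\rangle-\tfrac34\|q_k\|^2 .$$
Combining these relations with (3.6), we obtain
$$H_k-\langle G_k,z_k\rangle\le\sigma_k+\tfrac12\|v_k\|^2-c\langle G_k,v_k\rangle-\tfrac38\|q_k\|^2+\tfrac23\|n_k\|^2+\gamma\|G_k\|^2 .$$
Use $\|q_k\|^2\ge\frac12\Delta\|q_k\|^2+\frac14\|\Delta q_k\|^2$. Then replace $G_k$, $n_k$ and $\Delta q_k$ by the multiples of $a_k$ given in (3.9). By (3.7) and (3.8), the resulting errors, as well as $\sigma_k$, are at most $C\eta_k\sqrt{H_{k-1}}$. We have
$$\langle a_k,v_k\rangle=-\tfrac12\Delta\|v_k\|^2-\tfrac12\|a_k\|^2,\qquad \tfrac c2+\tfrac{(1-c)^2}6=\tfrac14 .$$
It follows that
$$H_k-\langle G_k,z_k\rangle\le\tfrac12\|v_k\|^2+\tfrac c2\Delta\|v_k\|^2-\tfrac3{16}\Delta\|q_k\|^2+(\gamma-\tfrac18)\|a_k\|^2+C\eta_k\sqrt{H_{k-1}} .$$
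On the other hand, polarization gives
$$\langle v_k,v_{k-1}\rangle-\tfrac32\Lambda_k=-\tfrac12\|v_k\|^2+(\tfrac14+\tfrac32\gamma)\Delta\|v_k\|^2+(\tfrac14-\tfrac32\gamma)\|a_k\|^2 .$$
Add the last two displays. The coefficient of $\Delta\|v_k\|^2$ is $\frac34(1+c)$, and that of $\|a_k\|^2$ is $\frac18-\frac\gamma2<0$. This proves (3.10). ∎

### 3.3 Proof of Theorem 3.1

We weight the energy in time as in [SBC, ACR]. Set $\lambda=2\alpha/3$ and $\mu=\lambda(\alpha+1-\rho)$. Then $\lambda\ge\rho$ and $\mu-\lambda^2=\lambda|1-\alpha/3|\ge0$. With $J_k=\langle v_k,z_k\rangle$ and $Y_k=\frac12\|z_k\|^2$, define
$$\mathcal E_k=k^\rho H_k+\lambda k^{\rho-1}(J_k+Z_k)+\mu k^{\rho-2}Y_k,\qquad U_k=H_k+Y_k/k^2 .$$
By (3.7) and (3.8), we have $|J_k|\le CkU_k$, $\ |\mathcal E_k|\le Ck^\rho U_k$ and $U_k\le CU_{k-1}$.

We also have $U_1\le CR^2$. Indeed, $\nabla f$ and $\operatorname{prox}_g$ are Lipschitz, $\operatorname{prox}_g(x^\star)=x^\star$ and $e_1=0$. So all the vectors in $F_1(v_1)$, as well as $z_1$ and $u_1-x^\star$, have norm at most $CR$. The remaining terms satisfy $\phi_1\le\langle q_1,u_1-x^\star\rangle$ and $g(w_1)\le\langle p_1,z_1\rangle$.

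**Step 1: variation of $\mathcal E_k$.** Let $k\ge2$. By (3.1),
$$\Delta J_k=\langle v_k,v_{k-1}\rangle-\langle G_k,z_k\rangle-\varepsilon_k\big(J_{k-1}+\langle v_k,v_{k-1}\rangle\big).$$
Monotonicity of $\partial g$ and $\nabla f$ gives
$$\langle G_k,z_k\rangle=\langle p_k,z_k\rangle+\langle q_k,y_k-x^\star\rangle-\langle q_k,G_k\rangle\ge-CH_k .$$
Hence $\Delta Y_k\le J_k\le J_{k-1}+CU_{k-1}$.

Write $\lesssim$ for an inequality which holds up to the additive term $Ck^{\rho-3/2}U_{k-1}$. Using (A), Lemma 3.3 and $\rho\le2$, we obtain
$$\begin{aligned}
\Delta(k^\rho H_k)&\lesssim-\tfrac\delta4k^\rho D_k-\alpha k^{\rho-1}\Lambda_k+\rho k^{\rho-1}H_k,\\
\Delta(k^{\rho-1}J_k)&\lesssim k^{\rho-1}\big(\langle v_k,v_{k-1}\rangle-\langle G_k,z_k\rangle\big)-(\alpha+1-\rho)k^{\rho-2}J_{k-1},\\
\Delta(k^{\rho-1}Z_k)&\lesssim k^{\rho-1}\Delta Z_k,\\
\Delta(k^{\rho-2}Y_k)&\lesssim k^{\rho-2}J_{k-1}.
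\end{aligned}$$
Add these inequalities with weights $1,\lambda,\lambda,\mu$. The terms in $J_{k-1}$ cancel. Since $\alpha=\frac32\lambda$, (3.10) gives
$$\Delta\mathcal E_k+\tfrac\delta4k^\rho D_k+(\lambda-\rho)k^{\rho-1}H_k\lesssim Ck^{\rho-1}\sqrt{D_kH_{k-1}} .$$
By Young's inequality,
$$\Delta\mathcal E_k+\tfrac\delta8k^\rho D_k+(\lambda-\rho)k^{\rho-1}H_k\le Ck^{\rho-3/2}U_{k-1}.\tag{3.11}$$

**Step 2: the sequence $k^\rho U_k$ is bounded.** Put $\mathcal E_k^0=\mathcal E_k-\lambda k^{\rho-1}Z_k$. By (3.6),
$$F_k\big(v_k+\tfrac\lambda kz_k\big)=F_k(v_k)+\tfrac\lambda kJ_k+\tfrac{\lambda^2}{k^2}Y_k-\tfrac{c\lambda}k\langle p_k,z_k\rangle\le k^{-\rho}\mathcal E_k^0 ,$$
because $\langle p_k,z_k\rangle\ge0$ and $\lambda^2\le\mu$. Since $F_k\ge\gamma\|\cdot\|^2$, we deduce that
$$\mathcal E_k^0\ge\gamma k^{\rho-2}\|(k+\lambda)z_k-kz_{k-1}\|^2 .$$
Therefore, $\zeta_k=k^{\rho/2-1}\|z_k\|$ satisfies, for $k\geq2$,
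$$\zeta_k\le\frac k{k+\lambda}\,\zeta_{k-1}+\frac\lambda{k+\lambda}\sqrt{\frac{\mathcal E_k^0}{\gamma\lambda^2}} .$$

Fix $1\le k_0\le N$. Let $M$ and $M'$ be the maxima of $k^\rho U_k$ and of $\mathcal E_k^0$ over $k_0\le k\le N$. On this range, induction gives $\zeta_k^2\le C(k_0^\rho U_{k_0}+M')$. Also,
$$k^\rho H_k\le\mathcal E_k^0+\lambda k^{\rho-1}|J_k|\le M'+C\zeta_k\sqrt{k^\rho H_k}.$$
Hence $M\le C(k_0^\rho U_{k_0}+M')$. Summing (3.11) and using $|Z_k|\le CH_k$, we get
$$M'\le Ck_0^\rho U_{k_0}+Ck_0^{-1/2}M .$$
None of these constants depends on $k_0$ or $N$. For a large enough $k_0$, depending only on $(\alpha_k)$, we conclude that $M\le Ck_0^\rho U_{k_0}$. Since $U_1\le CR^2$ and $U_k\le CU_{k-1}$,
$$k^\rho U_k\le CR^2\qquad\text{for all }k\ge1.\tag{3.12}$$
The right-hand side of (3.11) is thus summable, and $(\mathcal E_k)$ is bounded. It follows that $(\mathcal E_k)$ converges and that
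$$\sum_{k\ge2}k^\rho D_k+(\lambda-\rho)\sum_{k\ge2}k^{\rho-1}H_k\le CR^2.\tag{3.13}$$

**Step 3: conclusion.**

(i) This follows from (3.7) and (3.12). The same two estimates bound $f(y_k)$.

(ii) Here $\tau=\frac{4-3L}{8L}>0$. By (3.9) and (3.3),
$$\|G_k\|^2\le C\big(\|\Delta q_k\|^2+\eta_k^2\big)\le\frac{C}{4-3L}\Big(D_k+\frac{H_{k-1}}{k^2}\Big).$$
Multiply by $k^\rho$ and sum, using (3.12) and (3.13). The term $k=1$ is covered by (3.7). For the second part of the sum, note that $\nabla f(w_k)+p_k\in\partial\theta(w_k)$ has norm at most $(1+L)\|G_k\|$.

(iii) We use the idea of [JR, BFN] of subtracting the energies attached to two minimizers. Here $\rho=2$, so $(w_k)$ is bounded by (3.12). By (i) and weak lower semicontinuity, its weak cluster points lie in $S$. Let $x',x''$ be two of them, and set $\xi_k=\langle w_k,x''-x'\rangle$.

The sequence $(\mathcal E_k)$ converges for both choices $x^\star=x'$ and $x^\star=x''$, while $H_k$ and $Z_k$ do not depend on this choice. Since $\mu=\lambda(\alpha-1)$, subtraction shows that $\ell_k=\xi_k+\frac k{\alpha-1}\Delta\xi_k$ converges. Now
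$$\xi_k=(1-\nu_k)\xi_{k-1}+\nu_k\ell_k,\qquad \nu_k=\frac{\alpha-1}{k+\alpha-1}\in\,]0,1[,\qquad\sum_k\nu_k=+\infty .$$
So $(\xi_k)$ converges. Passing to the limit along the two subsequences gives $\|x''-x'\|^2=0$. Finally, $y_k-w_k=G_k\to0$.

(iv) Here $\lambda>\rho=2$, so $\sum_kkH_k<+\infty$ by (3.13). By (3.8), $\Delta(k^2H_k)\le CkH_{k-1}$, and hence $k^2H_k$ converges. Its limit is $0$ because $\sum_kkH_k<+\infty$. We conclude with (3.7). ∎

**Remark 3.1.** For $g=0$ and $\alpha\ge3$, item (ii) gives both estimates in (1.1). In general, summing over $k/2\le i\le k$ gives $\min_{i\le k}\|T_s(y_i)\|^2=o(k^{-\rho-1})$. This is $o(1/k^3)$ when $\alpha\ge3$.

**Remark 3.2.** The constant in (i) does not deteriorate as $sL\to4/3$. In Step 3, the strict inequality enters only through $\tau>0$, which is needed for the gradients.

## 4. Optimality of the conditions

**Theorem 4.1.** *Let $\alpha,s,L>0$, $\alpha_k=1-\alpha/k$ and $g=0$.*

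*(i) If $sL>4/3$ and $f(x)=\frac L2x^2$ on $\mathbb R$, then $|x_k|$ grows geometrically for some initial points.*

*(ii) If $sL\ge4/3$ or $\alpha<3$, there exist a function $f$ on $\ell^2$ satisfying (H) and initial points for which both series in (1.1) diverge.*

*(iii) If $\alpha<3$, this example can be chosen so that, in addition, $\sup_kk^2(f(x_k)-\min f)=+\infty$.*

*Proof.* We take $s=1$.

(i) The sequence $\xi_k=(-1)^kx_k$ satisfies
$$\xi_{k+1}=(L-1)\big((1+\alpha_k)\xi_k+\alpha_k\xi_{k-1}\big).$$
Let $k_1=\lceil\alpha\rceil$. The recursion is invertible for $k<k_1$, so we can arrange that $\xi_{k_1-1}=\xi_{k_1}=1$. For $k\ge k_1$ we then have
$$\xi_{k+1}\ge(L-1)(1+2\alpha_k)\min\{\xi_k,\xi_{k-1}\}>0 .$$
The factor tends to $3(L-1)>1$, which proves (i).

We prove (ii) and (iii) in three steps. The constants $C,c_0>0$ now depend only on $\alpha$ and $L$. Since $\|\nabla f(x_{k+1})\|\le(1+L)\|\nabla f(y_k)\|$, it suffices in (ii) to treat the series in $x_k$. We may also decrease $L$ whenever convenient.

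**Step 1: building blocks.** We use Huber-type functions, which are standard in worst-case analysis [DT, D]. For a compact convex set $P\subset\mathbb R^d$ containing $0$, let
$$f_P(y)=\max_{q\in P}\Big\{\langle q,y\rangle-\tfrac1{2L}\|q\|^2\Big\}.$$
This function is convex, satisfies $0\le f_P\le\frac L2\|\cdot\|^2$, and has the $L$-Lipschitz gradient $\nabla f_P(y)=\operatorname{proj}_P(Ly)$. Thus $\nabla f_P(y)=q$ if and only if $q\in P$ maximizes $\langle\cdot,y-q/L\rangle$ over $P$.

Suppose that for every large integer $K$ we have such a function $f^K$, and initial points of norm at most $CK^2$, with
$$K^{-4}\sum_kk^2\|\nabla f^K(x_k)\|^2\to+\infty\qquad(K\to+\infty).$$
Choose $K_n$ so that this quantity exceeds $8^n$, and set $\nu_n=2^{-n}K_n^{-2}$. On the Hilbert sum of the corresponding spaces, define
$$f(x)=\sum_n\nu_n^2f^{K_n}(x^{(n)}/\nu_n).$$
This function satisfies (H). The initial points, multiplied by $\nu_n$, define elements of the Hilbert sum, and the algorithm acts block by block. The $n$-th block contributes at least $2^n$ to the series, which therefore diverges. The same argument applies, simultaneously, to $\sup_kk^2f^K(x_k)$. It remains to construct the blocks.

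All our blocks begin in the same way. Let $B=\alpha+1$, let $\mathbf e$ be the first basis vector, and take $K>\alpha$. Given $x_K$, set
$$x_k=x_K-\tfrac12\big(K(K+1)-k(k+1)\big)\mathbf e\qquad(0\le k\le K).\tag{4.1}$$
Then $x_k-x_{k-1}=k\mathbf e$ and $y_k=x_{k+1}-B\mathbf e$ for $1\le k<K$. So (4.1) follows (NAG) provided that $\nabla f(y_k)=-B\mathbf e$ for these $k$. In that case $y_K=x_K+(K-\alpha)\mathbf e$.

**Step 2: the case $L=4/3$.** Take $d=2$, $x_K=0$, $\beta=(K-\alpha)/4$ and
$$P=\operatorname{conv}\{(-B,0),\ (0,4\beta),\ (0,-4\beta),\ (4\beta,\beta)\}.$$
For $k<K$, the vector $y_k+\frac34B\mathbf e$ is a negative multiple of $\mathbf e$. So $\nabla f_P(y_k)=-B\mathbf e$, as required.

Next, $y_K=(4\beta,0)$ and $y_K-\frac34(4\beta,\beta)=(\beta,-\frac34\beta)$. The scalar products of this vector with the four vertices are $-B\beta$, $-3\beta^2$, $3\beta^2$ and $\frac{13}4\beta^2$. Hence $\nabla f_P(y_K)=(4\beta,\beta)$ and $x_{K+1}=(0,-\beta)$.

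We claim that $x_k=(0,(-1)^{k-K}\beta\xi_k)$ for $k\ge K$, where $\xi_K=0$, $\xi_{K+1}=1$ and
$$\xi_{k+1}=\tfrac13\big((1+\alpha_k)\xi_k+\alpha_k\xi_{k-1}\big)\in[0,1]\qquad(k>K).$$
Indeed, by induction $y_k$ is vertical and has norm at most $3\beta$. So $\frac43y_k\in P$, which gives $x_{k+1}=-\frac13y_k$.

The sequence $\chi_k=\xi_k+\frac13\xi_{k-1}$ satisfies $\chi_{K+1}=1$, $\ \chi_{k+1}\ge\alpha_k\chi_k$ and $\xi_{k+1}\ge\frac13\alpha_k\chi_k$. For large $K$ and $K<k\le2K$, this gives
$$\xi_{k+1}\ge\tfrac13(1-\alpha/K)^K\ge c_0 .$$
Since $\nabla f_P(x_k)=\frac43x_k$ for $k>K$, we obtain $\sum_kk^2\|\nabla f_P(x_k)\|^2\ge c_0K^5$.

**Step 3: the case $\alpha<3$.** We may assume $L\le\frac12$. Take $d=1$, $P=[-B,B]$, $f=f_P$ and $x_K=-B/L$. Then $y_k\le-B/L$ for $k<K$, so (4.1) follows (NAG).

For $k\ge K$, set
$$q_k=f'(y_k),\qquad \omega_k=y_k-x_k,\qquad E_k=f(y_k)+\tfrac12\omega_k^2,\qquad \mathcal R_k=E_k+k^2q_k^2 .$$
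Since $|q_k|\le B$, we have $|x_k-x_{k-1}|\le Ck$ and $|y_k|\le Ck^2$. The explicit form of $f$ gives
$$0\le q_ky_k=f(y_k)+\tfrac1{2L}q_k^2\le2E_k,\qquad y_k^2\le C(1+|y_k|)f(y_k)\le Ck^2E_k .$$
In particular, $k|q_k\omega_k|$, $|q_ky_k|$ and $|\omega_ky_k|/k$ are all $\mathcal O(\mathcal R_k)$.

The algorithm reads $\omega_{k+1}=\alpha_{k+1}(\omega_k-q_k)$ and $y_{k+1}=y_k-q_k+\omega_{k+1}$. Thus
$$\omega_{k+1}-\omega_k=-q_k-\tfrac\alpha k\omega_k+\mathcal O\big(\tfrac{|q_k|}k+\tfrac{|\omega_k|}{k^2}\big),\qquad y_{k+1}-y_k=\omega_k+\mathcal O\big(|q_k|+\tfrac{|\omega_k|}k\big).$$
By convexity, $E_{k+1}-E_k\ge q_k(y_{k+1}-y_k)+\omega_k(\omega_{k+1}-\omega_k)$. We deduce that
$$\begin{aligned}
(k+1)^2E_{k+1}-k^2E_k&\ge2kE_k-\alpha k\omega_k^2-C\mathcal R_k,\\
(k+1)\omega_{k+1}y_{k+1}-k\omega_ky_k&=k\big(\omega_k^2-f(y_k)\big)+(1-\alpha)\omega_ky_k+\mathcal O(\mathcal R_k),\\
\tfrac12y_{k+1}^2-\tfrac12y_k^2&=\omega_ky_k+\mathcal O(\mathcal R_k).
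\end{aligned}$$
With $\lambda=2\alpha/3$, define
$$V_k=k^2E_k+\lambda k\,\omega_ky_k+\tfrac12\lambda(\alpha-1)y_k^2 .$$
Then $|V_k|\le Ck^2E_k$, and the three relations give
$$V_{k+1}-V_k\ge2(1-\tfrac\alpha3)kE_k-C\mathcal R_k .$$
Since $\alpha<3$, there is $\kappa\in\,]0,1]$, independent of $K$, such that
$$V_{k+1}\ge(1+\kappa/k)V_k-Ck^2q_k^2$$
for large $K$ and all $k\ge K$. Hence, for $K\le m\le n$,
$$V_n\ge\Pi_{m,n}\Big(V_m-C\sum_{k=m}^{n-1}k^2q_k^2\Big),\qquad\Pi_{m,n}=\prod_{j=m}^{n-1}\Big(1+\frac\kappa j\Big)\ge\Big(\frac nm\Big)^\kappa.\tag{4.2}$$
Let $N=\lceil K^{5/4}\rceil$. We have $V_K=\frac12K^4+\mathcal O(K^3)$ and $\sum_{k<N}k^2q_k^2=\mathcal O(K^{15/4})$. So, for large $K$,
$$V_N\ge\tfrac14K^{4+\kappa/4}.\tag{4.3}$$

*The gradients.* Let $\Gamma=\sum_kk^2q_k^2$. If $\Gamma$ is finite, then $kq_k\to0$, and eventually $y_k=q_k/L$. Hence $ky_k\to0$ and $kx_{k+1}\to0$, so that $V_k\to0$. Letting $n\to+\infty$ in (4.2) with $m=N$ gives $V_N\le C\Gamma$. Thus $\Gamma\ge c_0K^{4+\kappa/4}$ in all cases. Since $|f'(x_{k+1})|\ge(1-L)|q_k|$, the series in $x_k$ has a lower bound of the same order. With Steps 1 and 2, this proves (ii).

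*The values.* Suppose that $A=\sup_kk^2f(x_k)$ is finite. Since $f(x)\ge B|x|-B^2/(2L)$, we have $|x_k|\le X:=C(1+A/N^2)$ for $k\ge N-1$, where we may take $X\geq1$. The second differences of $(x_k)$ are bounded by $C$, by (3.1) and $|x_k-x_{k-1}|\le Ck$. Therefore
$$|x_N-x_{N-1}|\le 2X/j+Cj\qquad\text{for every integer }j\ge1 .$$
Taking $j=\lceil\sqrt X\rceil$ gives $E_N\le CX$. Hence $V_N\le C(N^2+A)$, and (4.3) yields $A\ge c_0K^{4+\kappa/4}$ for large $K$. With Step 1, this proves (iii). ∎

Theorems 3.1 and 4.1 together give the announced characterization.

**Corollary 4.2.** *Let $\alpha_k=1-\alpha/k$, and consider all Hilbert spaces, all problems satisfying (H), and all initial points.*

*(i) The estimate $\theta(x_k)-\min\theta=\mathcal O(1/k^2)$ always holds if and only if $\alpha\ge3$ and $sL\le4/3$.*

*(ii) The estimate $\sum_kk^2\|T_s(y_k)\|^2<+\infty$ always holds if and only if $\alpha\ge3$ and $sL<4/3$.*

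*Both equivalences remain true when restricted to $g=0$.*

**Remark 4.1.** The failure for $\alpha<3$ has counterparts in continuous time. The rate $t^{-2\alpha/3}$ is known to be attained by $|x|$ (see [ACR]), and Morteza [M] constructs unbounded trajectories. Theorem 4.1 concerns the algorithm itself, with a Lipschitz gradient.

## 5. Comparison with related results

| Property | Damping | Earlier range | Range obtained here |
|---|---|---|---|
| Fast convergence of the gradients, (1.1) and its proximal form | $\alpha\ge3$ | $sL<1$ [AF]; at most $sL\le1$ [CSY1, LSY] | $sL<4/3$, optimal |
| Values $\mathcal O(1/k^2)$ | $\alpha\ge3$ | $sL\le1$ [N, BT] | $sL\le4/3$, optimal |
| Values $o(1/k^2)$ | $\alpha>3$ | $sL\le1$ [AP] | $sL\le4/3$, optimal |
| Weak convergence of the iterates | $\alpha\ge3$ | $sL\le1$ [CD, JR, BFN] | $sL\le4/3$, optimal |
| Values $\mathcal O(k^{-2\alpha/3})$ | $\alpha<3$ | $sL\le1$ [AAD, ACR] | $sL\le4/3$, optimal |

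"Optimal" refers to the range of step sizes. Our constant $C$ is not explicit, and we do not claim to improve the worst-case constants known for $sL\le1$.

## 6. Conclusion, perspectives

The Nesterov method, the Ravine method and FISTA keep their accelerated rate on all convex problems for exactly the step sizes at which they are stable on quadratics. The fast convergence of the gradients is lost only at the endpoint $sL=4/3$. The following questions are not settled here:

- the best constant in Theorem 3.1(i) for $1<sL\le4/3$;
- whether the examples of Theorem 4.1(ii) and (iii) can be taken in finite dimension;
- the behaviour of the iterates for $\alpha<3$;
- backtracking and stochastic variants with the enlarged step size.
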